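# Inspiral and resonance locking of a binary formed by an oscillating disk of dust and a point mass, to all orders in the tidal interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hansen's binary, a point mass orbiting an oscillating and rotating disk of dust, with Newtonian dynamics and leading order radiation reaction. No expansion is made in the tidal coupling. The circular inspiral and its two radial normal modes are obtained in closed form for all masses. We then prove that every resonance $p:q$ between these modes can lock the inspiral, with at most finitely many exceptional mass ratios for each resonance. The proof that the resonant coupling does not vanish rests on the transcendence of $\pi$. For $p+q\ge5$ we find the probability of capture, the duration of the lock and the state after release, in the limit of small amplitudes and slow inspiral. In a wide binary the lock converts the oscillation of the disk into orbital eccentricity and can almost stop the gravitational wave chirp.

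## 1 Introduction

Gravitational radiation makes a binary of point masses shrink and become circular. If one component can oscillate, the inspiral meets a sequence of tidal resonances. Usually a resonance is crossed quickly. If the system is trapped in it instead, the orbit and the emitted waves evolve quite differently for a long time.

Hansen [1] introduced a model in which the oscillation is nonlinear and still explicit. It consists of a point mass and a coplanar Maclaurin disk of dust, whose radius obeys a Kepler equation when the disk is isolated [2]. She derived the equations of motion, with the tidal potential as an infinite series, and integrated them numerically for selected initial data. In those examples the tidal interaction and its resonances accelerate the inspiral.

Our aim is to determine the dynamics near circular orbits analytically, for arbitrary masses and with the complete tidal interaction. The main result is that the resonances of this model can *lock*. During a lock the two radial frequencies keep a fixed ratio, and radiation reaction transfers action from one mode to the other. The transfer can be almost complete.

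Let us summarize what is known. Binaries with ellipsoidal components have been integrated numerically [3, 4]. The transient excitation of linear stellar modes is well understood, also on eccentric orbits [5, 6, 7]. Resonance locks have been found which are maintained by a change of the stellar spin or structure [8, 9, 10], or by the amplitude dependence of a driven $g$-mode [11]. A recent simulation shows a spin-driven lock together with a growth of eccentricity [12]. Stellar pulsations can feed energy into an orbit [13], and transitions in boson clouds can make an orbit float and gain eccentricity [14]. These studies use truncated couplings or numerical evolution. We know of no earlier proof of resonance locking for an untruncated tidal Hamiltonian, or for resonances of all orders. The lock found here needs neither internal friction nor a torque on the disk.

The description of capture and release by areas in a pendulum phase plane is classical [15, 16], and the potential of the disk is known in closed form [17]. The main new step is to show that the full tidal problem meets the conditions of capture theory at every order of resonance.

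The paper is organized as follows. Section 2 gives the equations of motion and the waveforms. Section 3 solves the circular inspiral. Section 4 treats the resonances, and Section 5 discusses the results and their limits. The anharmonicity of the modes is computed in the appendix.

## 2 The binary system – Hamiltonian formulation

### 2.1 Newtonian level

The disk has mass $M_d$, radius $r$ and angular momentum $\ell>0$. As in [1], it is constrained to remain a circular Maclaurin disk. The companion has mass $M_p$ and relative position $(R,\Phi)$ with $R>r$. We write $M$ and $\mu$ for the total and reduced masses and $L$ for the orbital angular momentum, and we set

$$
\alpha=\tfrac25M_d,\qquad m=\frac{M_d}{M},\qquad s=\frac{\mu}{\alpha}=\tfrac52(1-m),\qquad K=\frac{3\pi}{4}.
$$

The Newtonian Hamiltonian of [1] is

$$
H=\frac{P_R^2}{2\mu}+\frac{L^2}{2\mu R^2}+\frac{p_r^2}{2\alpha}+\frac{\ell^2}{2\alpha r^2}+U,\qquad
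U=-\frac{KGM_d\alpha}{r}-\frac{GM\mu}{R}f\!\left(\frac rR\right),
\tag{1}
$$

where the multipole series can be written as

$$
f(x)=\sum_{j\ge0}\frac{(2j-1)!!}{(2j)!!}\frac{3x^{2j}}{(2j+1)(2j+3)}=1+\frac{x^2}{10}+\frac{9x^4}{280}+\dots
\tag{2}
$$

Put $g=(xf)'$. Termwise differentiation gives $(x^3g)'=3x^2/\sqrt{1-x^2}$, and two integrations give

$$
g=\frac{3}{2x^3}\left[\arcsin x-x\sqrt{1-x^2}\right],\qquad
f=\frac{3}{4x^3}\left[(2x^2-1)\arcsin x+x\sqrt{1-x^2}\right].
\tag{3}
$$

This is the known potential [17]. We shall use that $f$ is even and analytic for $|x|<1$, with positive rational coefficients in Eq. (2).

### 2.2 Radiation reaction and waveforms

The total mass quadrupole tensor has $Q_{13}=Q_{23}=0$ and

$$
Q_{33}=-\tfrac13(\mu R^2+\alpha r^2),\qquad Q_{11}-Q_{22}-2iQ_{12}=\mu R^2e^{-2i\Phi}.
$$

Let $Q^{(k)}_{ij}$ be its $k$-fold Poisson bracket with $H$. With Schäfer's reaction Hamiltonian [18], a phase space function $F$ evolves as

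$$
\dot F=\{F,H\}+\frac{G}{5c^5}Q^{(3)}_{ij}\{F,Q^{(2)}_{ij}\}.
\tag{4}
$$

In [1] the derivatives of $Q_{ij}$ are formed with the uncoupled equations of motion. We keep the tidal terms, so that $\dot H=-(G/5c^5)Q^{(3)}_{ij}Q^{(3)}_{ij}$ holds identically. Moreover $\dot\ell=0$, and the equations for $R,P_R,r,p_r,L$ form a closed system. On a circular orbit of angular velocity $\Omega$,

$$
\dot L=-\frac{32G}{5c^5}\mu^2R^4\Omega^5.
\tag{5}
$$

Since $U$ is homogeneous of degree $-1$, the radiative moments in the normalization of [1] are

$$
\begin{aligned}
\ddot I^{20}&=-8\sqrt{\frac{\pi}{15}}\,(2H-U),\\
\ddot I^{22}&=4\sqrt{\frac{2\pi}{5}}\,e^{-2i\Phi}\left[\frac{P_R^2}{\mu}-\frac{L^2}{\mu R^2}-\frac{GM\mu}{R}\,g\!\left(\frac rR\right)-\frac{2iP_RL}{\mu R}\right].
\end{aligned}
\tag{6}
$$

## 3 Circular orbits

### 3.1 The sequence and its normal modes

The conditions $\partial_RH=\partial_rH=0$ can be solved explicitly if $x=r/R$ is used as the parameter:

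$$
r=\frac{\ell^2}{\alpha^2GMw},\qquad \Omega^2=\frac{GMg}{R^3},\qquad L=s\ell\sqrt{\frac{g}{xw}},\qquad w=Km-sx^2f'.
\tag{7}
$$

To study motion near one of these orbits, we choose units in which $\mu=GM=1$ and its separation is $1$. We put $R=1+\xi$, $r=x(1+\zeta)$ and

$$
y=\frac{Km}{x^3}.
\tag{8}
$$

With $\tilde x=x(1+\zeta)/(1+\xi)$, the conservative equations become

$$
\ddot\xi=\frac{g(x)}{(1+\xi)^3}-\frac{g(\tilde x)}{(1+\xi)^2},\qquad
\ddot\zeta=\frac{y-sf'(x)/x}{(1+\zeta)^3}-\frac{y}{(1+\zeta)^2}+\frac{sf'(\tilde x)}{x(1+\xi)^2}.
\tag{9}
$$

Their linearization is

$$
\begin{pmatrix}\ddot\xi\\ \ddot\zeta\end{pmatrix}
=-\begin{pmatrix}a&xg'\\ sg'/x&b\end{pmatrix}\begin{pmatrix}\xi\\ \zeta\end{pmatrix},
\qquad a=g-xg',\qquad b=y-\frac sx(f'+g').
\tag{10}
$$

The two radial frequencies therefore satisfy

$$
\omega_{1,2}^2=\tfrac12\left[a+b\mp\sqrt{(b-a)^2+4sg'^2}\right],
\tag{11}
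$$

and they never coincide. For the determinant $D=ab-sg'^2$ we find, using $(x^2f')'=xg'$,

$$
x^3D=aw-sx^2gg',\qquad \frac{d\ln L}{dx}=-\frac{x^2D}{2gw}.
\tag{12}
$$

The orbit exists if $w>0$, and it is stable if $a>0$ and $D>0$. By Eq. (2), $a$ and $w$ decrease with $x$, while $x^2gg'$ increases. Also $a\to-\infty$ as $x\to1$, so $a$ has a single zero $x_0<1$. Thus $x^3D$ starts at $Km$ and decreases as long as $a$ and $w$ are positive. It is negative when the first of them vanishes.

The stable orbits consequently form one interval $0<x<x_*(m)$, where $x_*<x_0$ is the first zero of $D$. The angular momentum decreases along this interval and reaches a minimum at its end.

### 3.2 The inspiral

In the adiabatic limit the system moves along this sequence according to Eq. (5). Equation (7) gives $L=\mu(GMg)^{2/3}\Omega^{-1/3}$. At fixed $\Omega$, the ratio $\dot L/L$ is therefore $g^{2/3}$ times its point mass value, and $d\ln\Omega/d\ln L=-3+2\,d\ln g/d\ln L$. With Eq. (12) we obtain

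$$
\frac{\dot\Omega}{\dot\Omega_{\rm point}}=g^{2/3}\left(1+\frac{4g'w}{3x^2D}\right)>1.
\tag{13}
$$

The tidal interaction thus accelerates the circular inspiral for all masses, up to the last stable orbit. For small $x$ the ratio is $1+x^2+\dots$, which is the known quadrupole-monopole correction [19].

The ratio $\omega_2/\omega_1$ diverges at both ends of the stable sequence, so every binary meets infinitely many resonances. For coprime integers $p>q\ge1$, the condition $p\omega_1=q\omega_2$ reads

$$
\mathcal R(x,m):=(a+b)^2-\left(\frac pq+\frac qp\right)^2D=0.
\tag{14}
$$

A given binary need not meet every resonance. For $2:1$,

$$
\mathcal R=(b-4a)(b-a/4)+\tfrac{25}{4}sg'^2,
$$

which is positive if $b>4a$ or if $\sqrt s\,g'>3a/4$. For equal masses both inequalities hold at $x=3/5$, where $a\approx0.79$, $b\approx3.93$ and $\sqrt s\,g'\approx0.64$. The second persists for larger $x$. The first persists for smaller $x$, since $x^3b$ decreases and $(x^3a)'=3x^2(1-2x^2)(1-x^2)^{-3/2}$ is positive there. An equal mass binary therefore loses stability without reaching the $2:1$ resonance. This is consistent with the destruction reported near that resonance in [1].

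## 4 Tidal resonances

### 4.1 Normal form

Fix a stable resonant circular orbit with angular momentum $L_0$, and put $n=p+q$. In the units of Eq. (9) the reaction terms carry the factor

$$
\eta=\frac{\mu}{M}\left(\frac{GM}{Rc^2}\right)^{5/2},
$$

and Eq. (5) becomes $\dot L=-\eta\Gamma_0$ with $\Gamma_0=\frac{32}{5}g^{5/2}$. At fixed $x$ and $m$, the value of $\eta$ is set by the overall size of the binary.

We consider motions in which both modes have amplitudes of order $\delta$. We take $L-L_0=O(\delta^2)$, or $O(\delta)$ if $n=3$. All estimates refer to the limit

$$
\delta\to0,\qquad \delta^N\le\eta\le\delta^{n+1},
\tag{15}
$$

where $N>n+1$ is fixed but arbitrary. Constants may depend on the resonant orbit and on $N$.

Let $z_j=\sqrt{I_j}\,e^{i\theta_j}$ be canonical mode amplitudes about the circular orbit with angular momentum $L$. Define

$$
\psi=p\theta_1-q\theta_2,\qquad I=\frac{I_1}{p},\qquad J=\frac{I_1}{p}+\frac{I_2}{q}.
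$$

An $L$-dependent Birkhoff transformation [15] removes from $H$, to any finite order, all terms that are not invariant under $(\theta_1,\theta_2)\to(\theta_1+q\tau,\theta_2+p\tau)$. The terms that remain are

$$
H=H_0(I,J,L)+A\,W\cos\psi+O(\delta^{n+1}),\qquad W=I^{p/2}(J-I)^{q/2}.
\tag{16}
$$

The error keeps its order under $\partial_\psi$, $\delta^2\partial_I$ and $\delta^2\partial_J$, and its $L$-derivatives are $O(\delta^n)$. For $n\ge4$,

$$
\partial_IH_0=\Delta'\,(L-L_0)+BI+B_1J+O(\delta^4),\qquad \Delta'=\frac{d}{dL}(p\omega_1-q\omega_2)\Big|_{L_0}.
\tag{17}
$$

The constant $B$ is given in the appendix. By shifting $\psi$ we arrange that $AB\le0$.

The reaction terms are normalized in the same way, by a transformation of $(z,L)$ that differs from the identity by $O(\eta)$. One proceeds in powers of $\eta$ and, for each power, in increasing degree in $z$. Only nonresonant combinations of $\omega_1$ and $\omega_2$ occur as divisors. Every invariant monomial that depends on $\psi$ has degree at least $n$. Hence

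$$
\begin{aligned}
\dot I&=-\partial_\psi H+\eta[\gamma_1+O(\delta^n)],&\qquad \dot\psi&=\partial_IH+O(\eta),\\
\dot J&=\eta[\gamma_2+O(\delta^n)],& \dot L&=-\eta[\Gamma+O(\delta^n)].
\end{aligned}
\tag{18}
$$

Here $\gamma_1,\gamma_2,\Gamma$ are smooth functions of $I,J,L,\eta$, with $\gamma_{1,2}=O(\delta^2)$ and $\Gamma=\Gamma_0+O(\delta^2+|L-L_0|)$. Both normalizations are carried beyond order $N+n$. By Eq. (15), their remainders are then contained in the displayed errors.

We call the resonant orbit *regular* if $A\ne0$ and $\Delta'\ne0$, and if also $B\ne0$ when $n\ge5$.

### 4.2 The resonant coupling

The difficult condition is $A\neq0$, since $A$ is a Birkhoff coefficient of arbitrarily high order. First order perturbation theory does not decide it. At a given resonance the coupling cannot be made weak: a light disk feels a finite tidal force, and a light companion feels finite multipole moments. We proceed in four steps.

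**Algebraic form of the coupling.** At resonance,

$$
\omega_1^2=\frac{q^2(a+b)}{p^2+q^2},\qquad \omega_2^2=\frac{p^2(a+b)}{p^2+q^2}.
$$

The vectors $(xg',\omega_j^2-a)$ are independent eigenvectors of Eq. (10). Write Eq. (9) for the corresponding complex amplitudes, with $\omega_1t$ as time. Its Taylor coefficients are then rational functions of $x,s,y$ and the derivatives of $f$. Removing the nonresonant terms requires only divisions by nonzero rational multiples of $i$.

Let $C$ be the coefficient of $z_1^p\bar z_2^{\,q-1}$ in the resulting equation for $z_2$, or that of $z_2^q\bar z_1^{\,p-1}$ in the equation for $z_1$. It is a rational function of the same quantities.

The vanishing of $C$ does not depend on how the normal form is constructed. Apart from a rescaling of the amplitudes, two normal forms differ by a transformation that contains only resonant terms. Those of degree below $n-1$ commute with separate rotations of $z_1$ and $z_2$, so they cannot produce our monomial. Those of degree $n-1$ commute with the linear flow, so they do not change the equations at that degree. Comparison with Eq. (16) shows that $C=0$ if and only if $A=0$.

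**An auxiliary limit.** For the moment we ignore Eq. (8) and treat $x,s,y$ as independent. Equation (9) is analytic at $x=0$. There it has an orbital mode with $\omega_o=1$ and a disk mode with $\omega_d^2=b=y-4s/5$. Equation (14) has the two simple roots

$$
b=k_o^2/k_d^2,\qquad (k_o,k_d)=(p,q)\ \text{ or }\ (q,p).
$$

Each root continues to an analytic solution $y(x,s)$ for small $x$ and bounded $s$. Normalize the orbital eigenvector by $\xi=1$ and the disk eigenvector by $\zeta=1$, and take $C$ from the equation of the disk mode. Then

$$
C(x,s)=\sum_{j\ge0}C_j(s)\,x^{2j},
\tag{19}
$$

where the $C_j$ are polynomials with coefficients in $\mathbb Q(i)$. Indeed, the coefficients of $f$ are rational, and every divisor reduces at $x=0$ to a nonzero number in $\mathbb Q(i)$ that does not depend on $s$.

The polynomial $C_0$ is not zero. At $x=0$ the orbit is Keplerian, and at $s=0$ so is the motion of the disk. The only term in the disk's potential that involves the orbit is

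$$
-\frac{s}{10}\,\frac{(1+\zeta)^2}{(1+\xi)^3}.
$$

Express it in the action-angle variables of the two Kepler motions. A further transformation of order $s$ cannot alter the lowest resonant monomial, by the commutation argument above. Thus $C_0'(0)$ is a nonzero multiple of the leading coefficient of the harmonic $k_o\theta_o-k_d\theta_d$ of this term.

A Kepler motion with radius $\varrho$, unit semi-major axis, eccentricity $e$ and mean anomaly $\theta$ has the classical Bessel expansions

$$
\frac1\varrho=1+2\sum_{k\ge1}J_k(ke)\cos k\theta,\qquad
\varrho^2=1+\frac32e^2-4\sum_{k\ge1}\frac{J_k(ke)}{k^2}\cos k\theta,
$$

where $J_k(ke)=(ke/2)^k/k!+\dots$. The coefficient of $e^k\exp(ik\theta)$ in $\varrho^{-1}$ is positive for every $k$, and so the same holds for $\varrho^{-3}$. The corresponding coefficient in $\varrho^2$ is negative for every $k\ge1$. Their product does not vanish, so $C_0'(0)\ne0$.

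**Return to the physical parameters.** Insert $s=\frac52(1-m)$ into Eq. (19). Near $x=m=0$ this gives a convergent series $\sum C_{jl}x^{2j}m^l$, whose coefficients lie in $\mathbb Q(i)$ and are not all zero. Now impose Eq. (8). On each of the two resonant branches it gives

$$
m=\frac{y_0}{K}x^3\,[1+O(x^2)],\qquad y_0=\frac{k_o^2}{k_d^2}+2.
$$

Let $\lambda$ be the smallest value of $2j+3l$ for which $C_{jl}\neq0$. Then

$$
C=x^\lambda\left[\sum_{2j+3l=\lambda}C_{jl}\left(\frac{4y_0}{3\pi}\right)^l+O(x)\right].
\tag{20}
$$

The sum is a nonzero polynomial in $1/\pi$ with algebraic coefficients. Since $\pi$ is transcendental, it cannot vanish. Hence $A\ne0$ on both branches for all sufficiently small $x>0$. Equations (A3) and (A4) show the same for $B$ and $\Delta'$.

**Continuation to all orbits.** The condition $\Delta'\ne0$ is equivalent to $\partial_x\mathcal R\ne0$. By the first step and Eq. (A2), the quantities $C$, $\partial_x\mathcal R$ and $B$ are rational functions of $m$. Their coefficients are analytic for $|x|<1$, except for poles at $x=0$. Their denominators do not vanish at any stable resonant orbit. Let $\Pi(x,m)$ be the product of their numerators, omitting $B$ if $n<5$.

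The polynomial $\mathcal R$ is quadratic in $m$, with leading coefficient $(\partial_mb)^2>0$. The resultant of $\mathcal R$ and $\Pi$ with respect to $m$ is meromorphic for $|x|<1$. It is nonzero for small $x>0$, because there the two roots of $\mathcal R$ are the two branches just treated. It therefore has finitely many zeros in $(0,x_0]$. Every irregular orbit lies at one of these zeros, and each zero admits at most two values of $m$. We have proved:

*For each pair $p:q$, all but finitely many stable resonant circular orbits $(x,m)$ are regular. Outside a countable set of mass ratios, every resonance met during the circular inspiral is regular.*

### 4.3 Capture and release

Consider a regular resonance with $n\ge5$, and define $I_*(J,L)$ by $\partial_IH_0=0$. Equations (17) and (18) give

$$
\dot I_*=\frac{\eta\Gamma_0\Delta'}{B}\,[1+O(\delta^2)].
\tag{21}
$$

We assume $\dot I_*>0$. The other case follows by exchanging the roles of the two modes. The variable $u=I_*/J$ serves as a clock, and we keep it in a compact subinterval of $(0,1)$. The time available is $O(\delta^2/\eta)$, during which $J$ changes only by $O(\delta^4)$.

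We introduce

$$
X=I-I_*,\qquad \mathcal E=H-H_0(I_*,J,L),\qquad \Lambda=\sqrt{|A/B|\,W(I_*,J)},\qquad \kappa=\frac{\mathcal E}{B\Lambda^2}.
$$

The width $\Lambda$ is of order $\delta^{n/2}\ll\delta^2$. For $X=O(\Lambda)$,

$$
\kappa=\frac{X^2}{2\Lambda^2}-\cos\psi+o(1).
\tag{22}
$$

This is the energy of a pendulum. The angle $\psi$ librates for $\kappa<1$, and the separatrix encloses the area $16\Lambda$. This area grows for $u<p/n$ and shrinks for $u>p/n$. We fix a small $\vartheta>0$ and treat three regions in turn.

**Outside the separatrix.** The Hamiltonian terms in Eq. (18) conserve $\mathcal E$. Moreover,

$$
\partial_L\mathcal E=\Delta'X[1+O(\delta^2)]+O(\delta^n),\qquad
\partial_I\mathcal E,\ \partial_J\mathcal E=O(|X|+\delta^{n-2}),\qquad
\partial_\psi\mathcal E=O(\delta^n).
$$

It follows that

$$
\dot{\mathcal E}/B=-\dot I_*X\,[1+O(\delta^2)]+O(\eta\delta^n).
\tag{23}
$$

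Suppose $1+\vartheta\le\kappa\le\kappa_0$, with $\kappa_0$ fixed. Then $|X|\ge\sqrt\vartheta\,\Lambda$, and Eq. (23) contributes a term of order $\eta\delta^{-n/2}$ to $\dot\kappa$. The variation of $\Lambda$ contributes only $O(\eta\delta^{-2})$. Thus $\kappa$ decreases for $X>0$ and increases for $X<0$, and this range of $\kappa$ is crossed while $u$ changes by $o(1)$.

For $\kappa\ge\kappa_0$, the quantity $\operatorname{sgn}(X)\sqrt{2\mathcal E/B}$ equals $X$ and has time derivative $-\dot I_*$. Both statements hold with relative error $O(\delta^2+1/\kappa_0)$. Since $\kappa_0$ is arbitrary, $I=I_*+X$ is constant up to $o(\delta^2)$ while $\kappa\geq1+\vartheta$.

**Inside the separatrix.** Use $v=\delta^{-n/2}X$ and the time $\delta^{n/2}t$, and put $\beta=\eta\delta^{-2-n/2}$. The non-Hamiltonian part of $\dot X$ has the form $\eta[\gamma(I,J,L,\eta)+O(\delta^n)]$ with smooth $\gamma$. Replacing $I$ by $I_*$ in $\gamma$ changes the equation for $v$ by $O(\beta\delta^2)$. Up to errors of that order, $(\psi,v)$ therefore obey Hamilton's equations for

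$$
h=\delta^{-n}\left[\mathcal E-\eta\,\gamma(I_*,J,L,\eta)\,\psi\right].
$$

By Eq. (15), $\beta\to0$, and $h$ tends with its derivatives to a pendulum Hamiltonian. Its parameters $(L-L_0)/\delta^2$ and $J/\delta^2$ change at the rates $-\beta\Gamma_0+o(\beta)$ and $o(\beta)$.

We apply the adiabatic theorem for one degree of freedom [15]. On a compact family of regular closed level curves, it states that the enclosed area changes by $O(\beta)$ during times $O(1/\beta)$. The additional terms of size $o(\beta)$ contribute $o(1)$. Hence the area

$$
\mathcal S=16\Lambda\,\sigma(\kappa)
\tag{24}
$$

is constant up to a factor $1+o(1)$ as long as $|\kappa|\le1-\vartheta$. Here $\sigma(\kappa)$ is the fraction of the separatrix area enclosed by the pendulum level $\kappa$. It increases from $0$ to $1$.

**Crossing the separatrix.** The vector field (4) has divergence $O(\eta)$, so phase volume changes by a factor $1+O(\delta^2)$ during the time considered. The flux through a section $u=\text{const}$ has density $\eta\Gamma_0[1+O(\delta^2)]$ with respect to $dI_1\,dI_2\,d\theta_1\,d\theta_2$. The maps between such sections therefore preserve this measure up to a factor $1+O(\delta^2)$.

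Consider the solutions that librate at $u=p/n$. By discarding an arbitrarily small fraction, we may assume that $\kappa$ lies there in a compact subinterval of $(-1,1)$. Follow them forward in time, so that $\Lambda$ decreases. For each one, define $u_r>p/n$ by $16\Lambda=\mathcal S$.

By Eq. (24), $\kappa$ reaches $1-\vartheta$ shortly before $u=u_r$. It cannot afterwards return to $1-2\vartheta$, because between these levels $\mathcal S$ is conserved and $\Lambda$ decreases. If it reaches $1+2\vartheta$, Eq. (23) shows that it does so with $X<0$ and then leaves the resonance.

Fix a second small number $\vartheta'$. A solution that has not left by $u=u_r+2\vartheta'$ lies in the layer $|\kappa-1|\le2\vartheta$ on one of the sections $u\in\vartheta'\mathbb Z$. There are at most $1/\vartheta'$ such sections. On each, the measure of the layer relative to that of our librating set tends to zero with $\vartheta$. We take the limits $\delta\to0$, $\vartheta\to0$ and $\vartheta'\to0$ in this order. Then all but a fraction $o(1)$ of the solutions leave at $u=u_r+o(1)$.

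The same argument applies backward in time, where $\Lambda$ again decreases. All but a fraction $o(1)$ of the solutions arrived with $X>0$, at the value $u<p/n$ for which $16\Lambda=\mathcal S$. Those that arrived with action in an interval $dI$ thus fill the area $16\,d\Lambda$. All solutions that arrive in this interval fill the area $2\pi\,dI$. The ratio of these areas is the probability of capture.

To state the result, fix $0<u_0<u_1<u_2<p/n$. Start solutions at $u=u_0$, uniformly distributed in actions and angles over $\delta^2\le J\le2\delta^2$ and $u_1\le I/J\le u_2$. Call a solution *captured* if $\kappa<1$ at $u=p/n$.

*In the limit (15), the captured fraction is $1+o(1)$ times the mean over this ensemble of*

$$
\mathcal P=\frac2\pi\sqrt{\left|\frac AB\right|}\;I^{p/4}(J-I)^{q/4}\left(\frac pI-\frac{q}{J-I}\right).
\tag{25}
$$

*All but a fraction $o(1)$ of the captured solutions behave as follows, up to errors $o(\delta^2)$ in the actions. The action $J$ stays constant. The action $I$ keeps its initial value $I_c$ until $I_*=I_c$, and then follows $I_*$. It is released at, and afterwards keeps, the value $I_r>pJ/n$ determined by*

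$$
I_r^{\,p}(J-I_r)^q=I_c^{\,p}(J-I_c)^q.
\tag{26}
$$

*To leading order the lock lasts for the time $(I_r-I_c)B/(\eta\Gamma_0\Delta')$.*

### 4.4 The resonances 2:1 and 3:1

For $n=3$ and $n=4$ the resonance is not narrow, and another scaling is needed. Measure $I$ and $J$ in units of $\delta^2$, $L-L_0$ in units of $\delta^{n-2}$, and time in units of $\delta^{2-n}$. Up to terms independent of $I$ and $\psi$, the Hamiltonian tends to

$$
h=[\Delta'(L-L_0)+B_1J]\,I+\tfrac12BI^2+AW\cos\psi,
$$

where $B$ and $B_1$ are to be omitted for $n=3$. The scaled $L$ drifts at a rate of order $\eta\delta^{4-2n}$, which tends to zero. The other reaction terms are smaller by at least a factor $\delta$.

With $\tau=I/(J-I)$ we have

$$
\frac{4I^2\,\partial_I^2W}{W}=
\begin{cases}-4\tau-\tau^2,& 2:1,\\ 3-6\tau-\tau^2,& 3:1.\end{cases}
$$

This is negative for $0<I<J$ in the first case and for $J/3\le I<J$ in the second. In these ranges, at $\psi=0$, the second derivatives $-AW$ and $B+A\,\partial_I^2W$ have the same sign, because $AB\le0$. The stationary point at $\psi=0$ is therefore a nondegenerate centre, and its action depends monotonically on $L$. By the adiabatic theorem, small librations follow it.

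*At a regular $2:1$ or $3:1$ resonance, an open set of solutions remains locked while $I/J$ traverses any prescribed compact subinterval of $(0,1)$ or of $[1/3,1)$, respectively.*

### 4.5 Eccentricity and gravitational wave frequency

We return to $n\ge5$. The transformations of Section 4.1 shift $\Phi$ by a bounded amount, and the reaction terms add $O(\eta)$ to $\dot\Phi$. The mean orbital angular velocity is thus

$$
\bar\Omega=\partial_LH_0+o(\delta^2)=\text{const}+\Omega'\,(L-L_0)+\Delta'I+o(\delta^2),
$$

where $\Omega'=d\Omega/dL<0$ is taken along the circular sequence. By Eq. (6), the dominant wave has frequency $2\bar\Omega$. Outside the lock $I$ is constant, and inside it follows Eq. (21). To leading order the mean chirp rates therefore have the ratio

$$
\frac{\dot{\bar\Omega}_{\rm locked}}{\dot{\bar\Omega}_{\rm free}}=1-\frac{\Delta'^2}{B\,\Omega'}.
\tag{27}
$$

The change of the chirp does not become small with the amplitudes. The phase difference accumulated during a lock is of order $\delta^4/\eta\gg1$.

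The signs can be determined for wide binaries, by which we mean $b\gg1$. Since $x^3\le K/b$, the ratio $x$ is then small for all masses, and $\omega_2/\omega_1\simeq\sqrt b$ decreases along the inspiral. There is thus a number $\rho_0\geq4$, independent of the masses, such that every resonance with $p/q\ge\rho_0$ is first met in this regime. Equations (12), (A3) and (A4) give, with relative errors $O(b^{-2/3})$,

$$
\Omega'=-3,\qquad \Delta'=-3p,\qquad B=-3p^2\left(1+\frac1\chi\right),\qquad
\chi:=\frac{x^2b}{s}=\frac{3\pi}{10}\frac{M_d}{M_p}\frac Rr.
\tag{28}
$$

To this accuracy $\chi$ is the ratio of the binding energies of the disk and of the orbit. Equation (21) now gives $\dot I_*>0$, so action flows from the disk to the orbit.

Let $e$ be the orbital eccentricity and $\epsilon$ the relative amplitude of the disk's oscillation. Then $\omega_1I_1=e^2/2$ and $\omega_2I_2=\chi\epsilon^2/2$, up to factors $1+O(x^2)$. At such a resonance, if it is regular, capture occurs with the probability (25) whenever $qe^2<p\chi\epsilon^2$. The values at capture and release are related by

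$$
e_r^2+\chi\epsilon_r^2=e_c^2+\chi\epsilon_c^2,\qquad e_r^{\,p}\epsilon_r^{\,q}=e_c^{\,p}\epsilon_c^{\,q},\qquad e_r>e_c.
\tag{29}
$$

If $e_c$ is small compared with $\sqrt\chi\,\epsilon_c$, then $e_r$ is close to $\sqrt\chi\,\epsilon_c$. The eccentricity can therefore grow by an arbitrarily large factor. Meanwhile Eq. (27) becomes

$$
\frac{\dot{\bar\Omega}_{\rm locked}}{\dot{\bar\Omega}_{\rm free}}=\frac{1}{1+\chi}+O(b^{-2/3}).
\tag{30}
$$

At fixed masses this ratio tends to zero as the binary is made wider.

## 5 Discussion

The numerical examples of [1] suggested that tides and tidal resonances accelerate the inspiral. Equation (13) proves this for the circular inspiral, for all masses and with all multipoles. Resonances, however, can also have the opposite effect. In a locked wide binary the oscillation of the disk supplies energy, while the waves continue to remove angular momentum. The eccentricity grows and the chirp slows down. The final state (26) does not depend on the strength of the resonant coupling.

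The capture probability is of order $\delta^{(p+q-4)/2}$. For the $5:1$ resonance examined in [1] it is of the order of the amplitudes, so a few individual integrations can easily miss the effect.

The only properties of the reaction force used in Section 4 are its smoothness, its rotational symmetry, the conservation of $\ell$, and $\Gamma_0>0$. The locking results therefore also hold for the equations as printed in [1]. Sections 4.1, 4.3 and 4.4 apply to any body with a single axisymmetric oscillation, once regularity has been checked.

Some limits should be stated. The resonance results are exact in the tidal coupling but asymptotic in the amplitudes, so they do not cover eccentricities of order one. We have not located the exceptional mass ratios, if there are any, or given a value for $\rho_0$. For $2:1$ and $3:1$ we have shown that locked solutions exist, but we have not computed a capture probability. Finally, the assumptions of the model remain. Conservative post-Newtonian terms are omitted, and the disk is held to its Maclaurin form, although an unconstrained cold disk is unstable [2]. The next step towards a realistic system is a stable fluid body with non-axisymmetric modes.

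## Appendix: The coefficients $B$ and $\Delta'$

Choose normal coordinates $Y_j$ in which the effective potential is

$$
\tfrac12(Y_1^2+Y_2^2)+\tfrac16V_{ijk}Y_iY_jY_k+\tfrac1{24}V_{ijkl}Y_iY_jY_kY_l+\dots
$$

The linear motion is $Y_j=a_j\cos\theta_j$ with $a_j^2=2\omega_jI_j$. The quartic term contributes its average to $H_0$. The cubic term exerts forces on mode $j$. A component $F\cos\nu t$ contributes $-F^2\omega_j^2/[4(\omega_j^2-\nu^2)]$, and a static component $F$ contributes $-F^2/2$. For $\rho=\omega_2/\omega_1\ne2$, the part of $H_0$ that is quadratic in the actions is therefore given by

$$
\begin{aligned}
64H_0^{(2)}={}&V_{1111}a_1^4+4V_{1122}a_1^2a_2^2+V_{2222}a_2^4-2\sum_j\left(V_{j11}a_1^2+V_{j22}a_2^2\right)^2\\
&-\sum_{j,k}\frac{\omega_j^2V_{jkk}^2a_k^4}{\omega_j^2-4\omega_k^2}-4\sum_{j,\pm}\frac{\omega_j^2V_{j12}^2a_1^2a_2^2}{\omega_j^2-(\omega_1\pm\omega_2)^2}.
\end{aligned}
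\tag{A1}
$$

At resonance and fixed $J$ we have $da_1^2=-da_2^2=2p\omega_1\,dI$. Hence

$$
\begin{aligned}
\frac{8B}{p^2\omega_1^2}={}&V_{1111}+V_{2222}-4V_{1122}-\tfrac53\left(V_{111}^2+V_{222}^2\right)+4\left(V_{111}V_{122}+V_{112}V_{222}\right)\\
&-\frac{3\rho^2V_{112}^2}{\rho^2-4}+\frac{3V_{122}^2}{4\rho^2-1}.
\end{aligned}
\tag{A2}
$$

Each index occurs an even number of times in every term. Only the squared norms of the eigenvectors enter, so $B$ is rational in the sense used in Section 4.2.

Now let $x$ be small, and put $\chi=x^2b/s$. The following estimates hold at each fixed frequency ratio other than $2$. They also hold uniformly for $b\ge9$ and all masses.

By Eq. (9), the third and fourth $\xi$-derivatives of the effective potential are $-6$ and $36$, up to $O(x^2)$. Its mixed derivatives are $O(x^2)$. Its third and fourth $\zeta$-derivatives are

$$
-6\chi\left(1+\frac{2s}{5b}\right),\qquad \chi\left(36+\frac{84s}{5b}\right),
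$$

with relative errors $O(x^2)$. The orbital and disk eigenvectors are $(1,O(s/b))$ and $(O(x^2),1)$. Their squared norms with respect to the quadratic potential are $1$ and $\chi$, again with relative errors $O(x^2)$.

Since $\chi s/b=x^2$, a mixed coefficient $V_{\cdots}$ with $j$ disk indices is $O(x^2\chi^{-j/2})$. All terms of Eq. (A2) that contain a mixed coefficient are thus $O(x^2/\chi)$. The remaining terms give

$$
B=-3k_o^2\left[1+\frac1\chi\left(1+\frac{13s}{10b}+\frac{2s^2}{5b^2}\right)\right][1+O(x^2)]<0.
\tag{A3}
$$

Finally, $dy/dx=-3y/x$ at fixed masses, so Eq. (11) gives

$$
\frac{d}{dx}\ln\frac{\omega_d}{\omega_o}=-\frac{3y}{2xb}\,[1+O(x^2)].
\tag{A4}
$$

This also holds at the $2:1$ resonance. Together with Eq. (12), it shows that $\Delta'\ne0$ for small $x$.
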